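\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\pp}{\langle p\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Dynamical boundary conditions in arbitrary dimension]{On Global Solutions for Quasilinear Parabolic Problems with Dynamical Boundary Conditions in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounded classical solutions to quasilinear parabolic equations with fully nonlinear dynamical boundary conditions are shown to be global in every dimension $n\ge2$, under natural structure conditions and the Bernstein--Nagumo condition. This condition and the growth exponent in the boundary condition are optimal. Without any growth assumption, a solution persists as long as it is bounded in $C^1$.
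\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary $\Gamma$ and outer unit normal $\nu$. This paper deals with the quasilinear equation
\begin{equation}\label{1}
u_t-a(t,x,u,Du):D^2u=f(t,x,u,Du)\quad\text{in }(0,T)\times\Om,
\end{equation}
coupled with the fully nonlinear dynamical boundary condition
\begin{equation}\label{2}
u_t+b(t,x,u,Du)=0\quad\text{on }(0,T)\times\Gamma
\end{equation}
and with $u(0,\cdot)=u^0$. We always assume that $a,f,b$ are smooth in $(t,x,z,p)$ up to the boundary of their domains, that $a$ is symmetric and positive definite, and that $b_p\cdot\nu>0$.

The local theory of such problems is well developed \cite{BS,Esc,Gui}. For Dirichlet or oblique derivative conditions there is also a global theory, going back to Ladyzhenskaya and Ural'tseva: under natural structure conditions, which allow $f$ to be quadratic in $Du$, a bound on $u$ yields global existence \cite{LSU,Lie}. We know of no counterpart for \eqref{1}, \eqref{2} when $n\ge2$.

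Two earlier works are closest to ours. Constantin and Escher \cite{CE} treat arbitrary dimensions, gradient-independent diffusion, and a boundary condition which is linear in the gradient. They show that bounded solutions are global if $f$ grows linearly in $Du$, or subquadratically when the problem is semilinear. Gvelesiani, Lippoth, and Walker \cite{GLW} reach the Bernstein--Nagumo condition for $n=1$, by Kruzhkov's doubling of variables \cite{Kru,Ter}. Their gradient bound allows nonlinear boundary conditions, while their global existence result requires $b$ to be affine in $p$. Their argument is tied to one dimension. When one of the two points lies on $\Gamma$ and the other in $\Om$, the Hessian of the comparison function $h(|x-y|)$ has $n-1$ large eigenvalues of the wrong sign. Moreover, for $n\ge2$ condition \eqref{2} is a Hamilton--Jacobi equation along $\Gamma$, which can create singularities of its own.

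Our purpose is to establish the global theory for all $n\ge2$. With $\pp:=1+|p|$, the structure conditions, required for $|z|\le M$, are
\begin{gather}
\lambda I\le a\le\Lambda I,\qquad \pp|a_p|+|a_z|+\pp^{-1}|a_x|+\pp^{-2}|a_t|\le\Lambda,\label{A}\\
b_p\cdot\nu\ge\lambda,\qquad \pp|b_p|+|b|+|b_z|+\pp^{-1}|b_x|\le\Lambda\pp,\label{B}\\
|f|\le\psi(|p|),\qquad \int^\infty\frac{\rho\,\rd\rho}{\psi(\rho)}=\infty,\label{F}
\end{gather}
where $\lambda>0$ and $\psi$ is positive, continuous, and nondecreasing. No divergence structure, convexity, or growth condition on derivatives of $f$ is imposed. Conditions \eqref{A}, \eqref{B} hold automatically if $a$ is independent of $p$ and $b$ is affine in $p$. They also cover, for example, $b=p\cdot\nu-k(t,x,z)\sqrt{1+|p|^2}$ with $|k|<1$. Condition \eqref{F} admits $\psi(\rho)\sim\rho^2\log\rho$.

Section~\ref{sec:loc} reduces global existence to a H\"older estimate for $Du$. The main result, Theorem~\ref{main}, derives this estimate from \eqref{A}--\eqref{F} and $|u|\le M$. Hence bounded solutions are global, and for arbitrary data a solution can only cease to exist by blow up in $C^1$ (Corollary~\ref{c1}). Corollary~\ref{c2} gives global existence for all compatible initial values. The integral condition in \eqref{F} is necessary (Proposition~\ref{ex1}). The linear growth of $b$, which is not needed in \cite{GLW}, cannot be replaced by any higher power, even for the heat equation in the plane (Proposition~\ref{ex2}).

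The main difficulty is that \eqref{1} scales parabolically and \eqref{2} hyperbolically. We show that a solution which is Lipschitz in space is $\frac23$-H\"older in time. As $\frac23>\frac12$, equation \eqref{1} can then be treated as elliptic on small scales, and it suffices to double the tangential variables. Several ideas are borrowed. The use of concavity in the doubled variables is due to Ishii and Lions \cite{IL}. Lemma~\ref{int} is a variant of the estimates of Savin \cite{Sav} and Y.~Wang \cite{YW}. Lemma~\ref{grow} is modeled on Silvestre's argument \cite{Sil} and on the Harnack inequality of De Silva, Forcillo, and Savin \cite{DFS} for the linearized Stefan problem. The alternative in Lemma~\ref{step} follows the pattern known from the $p$-Laplacian, see \cite{JS}. A quadratic gain in the matrix inequality, as in Lemma~\ref{time}, is also used in \cite{KK} for interior estimates of $u_t$.

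\section{Local Solutions}\label{sec:loc}

Notation is collected in the Appendix. We rely on the Schauder theory for
\begin{equation}\label{lin}
u_t-A:D^2u=F\ \text{ in }\Om_\tau,\qquad u_t+\beta\cdot Du=G\ \text{ on }\Gamma_\tau,\qquad u(0,\cdot)=u^0 .
\end{equation}

\begin{proposition}[{\cite[Theorem 1.1]{BS}; see also \cite{Gui}}]\label{schauder}
Let $\alpha\in(0,1)$, $\tau\le T$, $A\in\mC^\alpha(\Om_\tau)$, and $\beta\in\mC^{1+\alpha}(\Gamma_\tau)$, with $A\ge\lambda I$ and $\beta\cdot\nu\ge\lambda$. Let $F\in\mC^\alpha(\Om_\tau)$, $G\in\mC^{1+\alpha}(\Gamma_\tau)$, and $u^0\in C^{2+\alpha}(\ol\Om)$ satisfy $A:D^2u^0+F=G-\beta\cdot Du^0$ on $\{0\}\times\Gamma$. Then \eqref{lin} has a unique solution in $\mC^{2+\alpha}(\Om_\tau)$, and
\[
|u|^{(2+\alpha)}\le C\big(|F|^{(\alpha)}+|G|^{(1+\alpha)}+|u^0|^{(2+\alpha)}\big),
\]
where $C$ depends only on $\Om,T,\alpha,\lambda$, and bounds for $|A|^{(\alpha)}$ and $|\beta|^{(1+\alpha)}$.
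\end{proposition}

We call $u^0\in C^{2+\alpha}(\ol\Om)$ \emph{compatible} if $a:D^2u^0+f+b=0$ on $\Gamma$, the data being evaluated at $(0,x,u^0,Du^0)$.

\begin{theorem}\label{local}
For compatible $u^0$, problem \eqref{1}, \eqref{2} has a unique maximal solution $u$, which belongs to $\mC^{2+\alpha}(\Om_\tau)$ for $\tau<\tau_\infty\le T$. If
\begin{equation}\label{crit}
\sup_{\tau<\tau_\infty}\big(|u|^{(\delta)}_{\Om_\tau}+|Du|^{(\delta)}_{\Om_\tau}\big)<\infty\quad\text{for some }\delta\in(0,1),
\end{equation}
then $u$ is global, that is, $u\in\mC^{2+\alpha}(\Om_T)$.
\end{theorem}

\begin{proof}
Local existence follows by the contraction argument of \cite[Section 2]{GLW}, whose validity in all dimensions is noted there. Write the problem as \eqref{lin}, with $A=a$ and $\beta=b_p$ frozen at $(0,x,u^0,Du^0)$. Let $w$ be the difference of two functions with initial value $u^0$ in a fixed ball of $\mC^{2+\alpha}(\Om_\tau)$. The corresponding boundary terms $G$ differ by $G_0w+G_1\cdot Dw$, where $G_0,G_1$ are bounded in $\mC^{1+\alpha}$ and $G_1(0,\cdot)=0$. This difference has norm at most $C\tau^{\alpha/2}|w|^{(2+\alpha)}$, and the same holds for $F$. We obtain a fixed point on an interval whose length depends only on a bound for $|u^0|^{(2+\alpha)}$. Uniqueness follows from the maximum principle.

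Assume \eqref{crit} with $\delta\le\alpha$ and let $\tau_\infty/2\le\tau<\tau_\infty$. Put $S:=|u|^{(2+\delta)}$ and $S':=1+|u|^{(1+\delta)}+\sup|D^2u|$. Take a partition of unity on $[0,T]\times\ol\Om$ whose supports have diameter at most $\rho$ and bounded overlap. If the support of a member $\zeta$ meets $\ol\Gamma_\tau$, let $(z_0,p_0)$ be the value of $(u,Du)$ at a common point and set $\beta:=b_p(\cdot,\cdot,z_0,p_0)$. Otherwise set $\beta:=\nu$. Then $\zeta u$ solves \eqref{lin} with $A=a(\cdot,\cdot,u,Du)$, $|F|^{(\delta)}\le C_\rho S'$, and
\[
G=\zeta\big(\beta\cdot Du-b(\cdot,\cdot,u,Du)\big)+u(\zeta_t+\beta\cdot D\zeta).
\]
On the relevant range $|\beta-b_p|\le C\rho^\delta$. The chain rule and \eqref{crit} therefore give $|G|^{(1+\delta)}\le C\rho^\delta S+C_\rho S'$. By Proposition~\ref{schauder}, $S\le C\rho^\delta S+C_\rho S'$ with $C$ independent of $\rho$ and $\tau$. Choosing $\rho$ small and interpolating $S'$, we bound $S$. Thus \eqref{crit} holds with $\delta=\alpha$, and the same argument bounds $|u|^{(2+\alpha)}$. The solution can now be continued up to $T$.
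\end{proof}

\section{A Priori Estimates and Global Solutions}

By a \emph{classical solution} we mean a solution in $C^{1,2}(\ol\Om_\tau)$ with $\tau\le T$.

\begin{theorem}\label{main}
Let $M>0$ and assume \eqref{A}--\eqref{F} for $|z|\le M$. There are $\delta\in(0,1)$ and $M_1$, depending only on $\Om,\lambda,\Lambda,\psi,M$, and $\|u^0\|_{C^2}$, such that every classical solution to \eqref{1}, \eqref{2} with $u(0,\cdot)=u^0$ and $|u|\le M$ satisfies
\[
|u|^{(\delta)}_{\Om_\tau}+|Du|^{(\delta)}_{\Om_\tau}\le M_1 .
\]
\end{theorem}

We fix such a solution until the proof is completed in Subsection~\ref{sec:grad}. To remove the initial time, we put for $t\le0$
\[
u(t,\cdot):=u^0,\quad a(t,\cdot):=a(0,\cdot),\quad b(t,x,z,p):=b(0,x,z,p)-b(0,x,u^0,Du^0).
\]
\emph{All time derivatives are from now on left derivatives.} After enlarging $\Lambda$, conditions \eqref{2}--\eqref{B} hold for all $t\le\tau$. Continuity of $b$ in $t$ is never used. Replacing $\psi$ by $\max\{\psi,K(1+\rho)^2\}$ with $K$ large, we also have
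\begin{equation}\label{basic}
|u_t-a:D^2u|\le\psi(|Du|)\text{ in }\Om,\quad |u_t|\le\psi(|Du|)\text{ on }\Gamma,\quad \psi(\rho)\ge(1+\rho)^2.
\end{equation}
The integral in \eqref{F} still diverges. Indeed, either $\psi$ is unchanged near infinity, or $\psi(\rho_k)\le K(1+\rho_k)^2$ for a sequence $\rho_k\to\infty$, and then each interval $[\rho_k/2,\rho_k]$ contributes a fixed amount.

Positive constants depending only on $\Om,\lambda,\Lambda$ are called \emph{universal} and are denoted by $c,C$. The Pucci operators $\M^\pm$ have universal ellipticity constants, chosen to cover all coefficient matrices below. Near $x_0\in\Gamma$ we use a chart $\chi$ with universal bounds such that $\chi(0)=x_0$, $D\chi(0)$ is orthogonal, and $\dist(\chi(x),\Gamma)=x_n$. The vector $\beta=-(D\chi)^{-1}b_p$ satisfies $\beta_n\ge\lambda$ and $|\beta|\le C$. Vectors with these two properties are called \emph{admissible}.

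We shall use the following decomposition three times. Let $A_1,A_2$ be uniformly elliptic, $|e|=1$, and $0\le\gamma\le\gamma_0$ with $\gamma_0$ small and universal. Write $A_i-\gamma e\otimes e=S_iS_i^{T}$ with $S_i$ upper triangular with positive diagonal. If $\xi_k$ and $\eta_k$ are the columns of $S_1$ and $S_2$, then
\begin{equation}\label{couple}
A_1:X-A_2:Y=\gamma(Xe\cdot e-Ye\cdot e)+\sum_k(X\xi_k\cdot\xi_k-Y\eta_k\cdot\eta_k).
\end{equation}
The Cholesky factor depends smoothly on the matrix, so $|\xi_k-\eta_k|\le C|A_1-A_2|$. The triangular matrix $S_1+S_2$ has a universally bounded inverse. Finally, if $A_1^{nn}=A_2^{nn}$, then $S_1$ and $S_2$ have the same last row, so that $\xi_k-\eta_k\perp e_n$.

\subsection{Two growth lemmas}

The first lemma uses the equation only where the gradient is bounded. The oscillation may be arbitrarily large.

\begin{lemma}\label{int}
There is a universal $c_0$ with the following property. Let $A$ be uniformly elliptic, and suppose that $|U_t-A:D^2U|\le c_0$ at all points of $Q_2$ where $|DU|\le1/c_0$. If $m_1\le U\le m_2$ in $\ol Q_2$ and $m_2-m_1\ge2$, then $U\ge m_1+c_0$ in $Q_{1/4}$ or $U\le m_2-c_0$ in $Q_{1/4}$.
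\end{lemma}

\begin{proof}
By symmetry we may assume that $m_1=0$ and that $U\ge1$ on half of the cylinder $Q^-$ of Proposition~\ref{KS}. For $2\le N\le1/c_0$ and $(t,x)\in Q_1$ set
\[
\tilde U(t,x):=\min\Big\{1,\min_{|y|\le2}\big(U(t,y)+N|x-y|\big)\Big\},\qquad V:=\tilde U+c_0(t+1).
\]
Where $\tilde U<1$, a minimizer $y$ is interior and $|DU(t,y)|\le N$. Translating test functions, we see that $V_t-\M^-(D^2V)\ge0$ in the viscosity sense. Also $0\le V\le2$.

By Proposition~\ref{KS}(ii) we can fix a universal $N$ such that, on three quarters of $Q^-$, the function $V(t,\cdot)$ is touched from below by a paraboloid with slope less than $N$. At such points $\tilde U=\min\{1,U\}$, since otherwise $\tilde U$ would decrease with slope $N$ towards $y\ne x$. Hence $V\ge1$ on a quarter of $Q^-$, and Proposition~\ref{KS}(i) gives $V\ge c$ in $Q_{1/4}$. Take $c_0\le\min\{c/2,1/N\}$.
\end{proof}

The second lemma carries positivity to the boundary on the hyperbolic time scale.

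\begin{lemma}\label{grow}
There is a universal $T_0\in(0,1)$, and for each $\eta\in(0,\frac18)$ a number $\theta>0$, such that the following holds. Let $0<\ve\le\theta$ and let $U\ge0$ be continuous on $[-T_0,0]\times\Sigma_1$. At each point with $t>-T_0$, $|x'|<1$, $x_n<1$, and $U\le\eta$ assume:
\begin{itemize}
\item[(a)] If $x_n>0$ and a smooth $\phi$ with $|D\phi|\le1$ touches $U$ from below there, then $\M^-(D^2\phi)\le\ve|\phi_t|+C|D\phi|^2+\theta$.
\item[(b)] If $x_n=0$, then $U$ is touched from above there by a function $V$ with $V_t\ge\beta\cdot DV-\theta$ for some admissible $\beta$.
\end{itemize}
Assume further:
\begin{itemize}
\item[(c)] There are $x^*\in\Sigma_{1/2}$ with $x^*_n\ge2\eta$ and an open set $J\subset(-T_0+\ve\eta,0)$ with $|J|\ge\eta$ such that $U\ge\eta$ on $[t-\ve\eta,t]\times\ol B_\eta(x^*)$ for all $t\in J$.
\end{itemize}
Then $U\ge\theta$ on $R_\theta$.
\end{lemma}

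\begin{proof}
Let
\[
\zeta:=1-4|x'|^2-K_1x_n(2-x_n)-K_2(t+T_0),\qquad T_0:=1/(2K_2),
\]
where $K_1\ge1$ is so large that $\M^-(D^2\zeta)\ge2$, and $K_2\ge1+|\beta\cdot D\zeta|$ for all admissible $\beta$. Pick $\iota\in C_c^\infty(J)$ with $0\le\iota\le1$ and $\int\iota\ge\eta/2$. For small $\gamma=\gamma(\eta)$ put
\[
\theta:=\gamma^4,\qquad\mu(t):=\gamma^3+\gamma^2\int_{-T_0}^t\iota,\qquad \phi:=\mu\zeta-2\gamma^3 .
\]
Then on $[-T_0,0]\times\Sigma_1$
\begin{equation}\label{bar}
\M^-(D^2\phi)>\ve|\phi_t|+2C|D\phi|^2+\theta,\qquad \phi_t-\beta\cdot D\phi\le\gamma^2\iota-\gamma^3 .
\end{equation}
On $R_\theta$ we have $\phi\ge\gamma^2\eta/16-2\gamma^3\ge\theta$, so it suffices to show that $U>\phi$.

Otherwise let $(t_1,x_1)$ be a first contact point. There $\phi\ge0$, so $t_1>-T_0$, $|x_1'|<\frac12$, and $(x_1)_n<1$. By (a) and \eqref{bar}, $(x_1)_n=0$. Let $V$ be given by (b). At $(t_1,x_1)$ we have $V_t\le\phi_t$, $D'V=D'\phi$, and $\partial_nV\ge\partial_n\phi$. If $t_1\notin J$, this contradicts \eqref{bar}. If $t_1\in J$, we obtain the same contradiction for $\gamma<\lambda$ once we show that
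\begin{equation}\label{hopf}
\partial_nV\ge\partial_n\phi+\gamma\quad\text{at }(t_1,x_1).
\end{equation}

Fix a smooth convex body between $\Sigma_{3/4}$ and $\Sigma_1$, and let $j$ be its gauge function with center $x^*$. Outside $B_\eta(x^*)$ we have $|Dj|\ge c$, and $j$ is bounded in $C^2$ in terms of $\eta$. For large $k=k(\eta)$ the function
\[
Z:=\exp\Big(k\Big(1-j(x)+\frac{t-t_1}{\ve\eta}\Big)\Big)-1
\]
thus satisfies $\M^-(D^2Z)-\ve|Z_t|\ge Z+1$ on $[t_1-\ve\eta,t_1]\times(\Sigma_1\setminus B_\eta(x^*))$. Take $\gamma$ so small that $\phi+\gamma Z\le\eta$ and $2C\gamma|DZ|^2\le1$ on this set. On its parabolic boundary $U\ge\phi+\gamma Z$: on $\partial B_\eta(x^*)$ by (c), and elsewhere because $Z\le0$. At a negative minimum of $U-\phi-\gamma Z$ we would have $Z>0$ and $U\le\eta$, and \eqref{bar} would contradict (a). Hence $U\ge\phi+\gamma Z$. Since $Z=0$ and $\partial_nZ=k/x_n^*\ge1$ at $(t_1,x_1)$, we get \eqref{hopf}.
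\end{proof}

\subsection{Oscillation estimates under the Bernstein--Nagumo condition}

The divergence of the integral in \eqref{F} enters only in the next result.

\begin{proposition}\label{osc}
Let $\delta>0$ be below a universal constant and let $L_0\ge\delta^{-2}$. There is $L_*=L_*(\delta,L_0,\psi,M,\Om,\lambda,\Lambda)$ such that, for some $L\in[L_0,L_*]$ and some $0<r\le L/\psi(L)$,
\begin{equation}\label{flat}
|u(t,x)-u(t,y)|\le\delta Lr\qquad\text{whenever }t\le\tau,\ |x-y|\le r .
\end{equation}
\end{proposition}

\begin{proof}
For $t_0\le\tau$ consider the parabolic cylinders $[t_0-r^2,t_0]\times(\ol B_r(x_0)\cap\ol\Om)$ with $x_0\in\ol\Om$ and the boundary cylinders $[t_0-r,t_0]\times(\ol B_r(x_0)\cap\ol\Om)$ with $x_0\in\Gamma$. Let $O(r)\le2M$ be the supremum of the oscillations of $u$ over all of them. We claim that, with a universal $\kappa\in(0,1)$,
\begin{equation}\label{decay}
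O(\kappa r)\le O(r)-c\delta Lr\quad\text{if}\quad L\ge L_0,\quad r\le\frac{\delta^2L}{\psi(L)},\quad O(r)>\delta Lr .
\end{equation}

Consider first a boundary cylinder. Put $\ve:=r/4$ and
\[
U(t,x):=\frac{2\,u(t_0+\ve t,\chi(\ve x))}{\delta Lr}.
\]
On $[-4,0]\times\Sigma_1$ we have $m_1\le U\le m_2$ with $m_2-m_1=2O(r)/(\delta Lr)\ge2$. Where $|DU|\le c/\delta$ we have $|Du|\le L$, and so $|\ve U_t-A:D^2U|\le C\delta$ by \eqref{basic}. Writing $b(\cdot,Du)=b(\cdot,0)+\int_0^1b_p(\cdot,sDu)\,\rd s\cdot Du$, we find on $\{x_n=0\}$ that $|U_t-\beta\cdot DU|\le C/(\delta L)\le C\delta$ with $\beta$ admissible.

Divide $[-T_0,0]$ into equal intervals of length between $2^{-11}\ve$ and $2^{-10}\ve$. Apply Lemma~\ref{int}, in the time variable $t/\ve$, to cylinders of radius $\frac14$ about $x^*:=e_n/2$. On each interval one of the functions $U-m_1$, $m_2-U$ is at least $c_0$ in $B_{1/32}(x^*)$. One of the two has this property on at least half of the intervals. Lemma~\ref{grow} applies to it with a universal $\eta$, taking for $J$ the union of the open second halves of these intervals. Hence the oscillation of $u$ on the boundary cylinder of size $\kappa_1r$ is at most $O(r)-c\delta Lr$, with $\kappa_1$ universal.

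Let $\kappa:=\kappa_1/16$. A parabolic cylinder of size $\kappa r$ with $\dist(x_0,\Gamma)\le\kappa_1r/2$ lies in a boundary cylinder of size $\kappa_1r$. For the others, apply Lemma~\ref{int} directly to $2u/(\delta Lr)$ on the cylinder of radius $\kappa_1r/2$. This proves \eqref{decay}.

Now let $r_0:=\max_{L\ge L_0}\delta^2L/\psi(L)$ and, for $0<r\le r_0$,
\[
L(r):=\max\{L\ge L_0:\ \delta^2L/\psi(L)\ge r\}.
\]
This function is finite and nonincreasing, and by Fubini's theorem
\[
\int_0^{r_0}L(r)\,\rd r\ge\delta^2\int_{L_0}^\infty\frac{L\,\rd L}{\psi(L)}=\infty .
\]
With $r_k:=\kappa^kr_0$ it follows that $\sum_kr_kL(r_k)=\infty$. Fix $k_*$ such that $c\delta\sum_{k\le k_*}r_kL(r_k)>2M$. By \eqref{decay}, $O(r_k)\le\delta L(r_k)r_k$ for some $k\le k_*$. Take $L_*:=L(r_{k_*})$.
\end{proof}

\subsection{H\"older estimates on the gradient at the boundary}

In this subsection we assume that $L$ exceeds a universal constant and that
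\begin{equation}\label{L}
|Du|\le L\quad\text{for }t\le\tau,\qquad 0<r\le L/\psi(L).
\end{equation}
In particular $Lr\le1$. It is essential that all constants be independent of $L$ and $r$. The function $v(t,x):=u(r^2t,rx)/(Lr)$ satisfies
\begin{equation}\label{v1}
|Dv|\le1,\qquad|v_t-A:D^2v|\le1,\qquad|v_t|\le1\ \text{ on the boundary},
\end{equation}
where $A$ is the matrix $a$ evaluated along $u$. If $A_i,v_i,p_i$ are the values of $A,v,Dv$ at $(t_i,x_i)$, then \eqref{A} gives
\begin{equation}\label{v2}
|A_1-A_2|\le C\Big(|t_1-t_2|+|x_1-x_2|+|v_1-v_2|+\frac{|p_1-p_2|}{\max\{|p_1|,|p_2|\}}\Big),
\end{equation}
with $0/0:=0$. Indeed, if the quotient exceeds $\frac12$, this follows from the boundedness of $a$. Otherwise we integrate $a_p$ along a segment.

\begin{lemma}\label{time}
For $\sigma>0$ we have $|v(t,x)-v(t-\sigma,x)|\le C(\sigma^{2/3}+\sigma)$.
\end{lemma}

\begin{proof}
Write $\ell:=\sigma^{2/3}$, and let $K$ be the least constant such that
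\[
v(t,x)-v(t-\sigma,y)\le\Phi:=K(\ell+\sigma)+\frac{|x-y|^2}{2\ell}
\]
for all $t,\sigma,x,y$. Suppose that $K$ exceeds a large universal constant. Since $v$ is bounded, Lipschitz in $t$ (with some constant), and stationary for $t\le0$, equality holds at some point with $\sigma>0$. Both $x$ and $y$ are interior, as otherwise the left side is at most $\sigma+C|x-y|$.

At the two points $Dv=(x-y)/\ell$, so $|x-y|\le\ell$. Also $v_t(t,x)\ge\Phi_\sigma\ge v_t(t-\sigma,y)$. The Hessians $X$ and $Y$ of $v$ at these points therefore satisfy
\[
A_1:X\ge\Phi_\sigma-1\ge cK(1+\sigma^{-1/3}),\qquad A_1:X-A_2:Y\ge-2,
\]
and $X\xi\cdot\xi-Y\eta\cdot\eta\le|\xi-\eta|^2/\ell$ for all $\xi,\eta$. Let $\mu$ be the largest eigenvalue of $X$ and $e$ a unit eigenvector. Then $cK(1+\sigma^{-1/3})\le\mu\le1/\ell$. Hence $K\ell\le C$, $\sigma\le1$, and $\ell\mu^2\ge cK^2$. The choice $\xi=(1+\ell\mu)e$, $\eta=e$ gives $Xe\cdot e-Ye\cdot e\le-\ell\mu^2$. By \eqref{v2}, $|A_1-A_2|\le CK\ell$. Now \eqref{couple} yields
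\[
-2\le-\gamma_0\ell\mu^2+CK^2\ell\le-cK^2+CK .
\]
Thus $K\le C$. The same argument applies to $-v$.
\end{proof}

For the rest of this subsection we flatten the boundary and put instead $v(t,x):=u(r^2t,\chi(rx))/(Lr)$ for $x\in\Sigma_2$. Then \eqref{v1} holds with $C$ in place of $1$, and \eqref{v2} and Lemma~\ref{time} remain valid. The boundary condition becomes $v_t=rG(t,x,Dv)$, where
\[
G(t,x,p):=-L^{-1}b\big(r^2t,\chi(rx),Lr\,v(t,x),L\,D\chi(rx)^{-T}p\big).
\]
By \eqref{B}, $G_p$ is admissible for all $p$, and $G$ is universally Lipschitz in $x$ for $|p|\le C$. Fix a time $t_0$ and a point $x_0\in B_1'$, and set $P_\rho:=[t_0-\rho/r,t_0]\times(x_0+\Sigma_\rho)$. Let $\omega_0$ be a universal bound for $|Dv|$.

The next lemma is the central step. Its hypothesis on $q$ keeps all contact points away from the singularity of \eqref{v2} at zero gradient.

\begin{lemma}\label{step}
There are universal $E_0,\kappa\in(0,\frac18)$ with the following property. Let $q\in\R^{n-1}$, $0<\omega\le\omega_0$, and $0<\rho^{1/3}\le E_0\omega$. Assume that $q=0$ or $|q|\ge2\omega$, and that $|D'v-q|\le\omega$ in $P_{4\rho}$. Then one of the following holds throughout $P_{4\kappa\rho}$:
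\begin{itemize}
\item[(i)] $|D'v-q-\omega e|\le\omega/2$, for some unit vector $e\in\R^{n-1}$;
\item[(ii)] $|D'v-q|\le(1-\kappa)\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $E:=\rho^{1/3}/\omega\le E_0$ and note that $\rho\le CE^3$. The constant $E_0$ is chosen last.

\smallskip
\textbf{Step 1: Normalization.} Fix a unit vector $e\in\R^{n-1}$. Then $q_1:=q+\omega e$ satisfies $|q_1|\ge\omega$. For $h\in\R^{n-1}$ define
\[
w(t,x):=\frac{v(t_0+\rho t/r,x_0+\rho x)-\rho\,q_1\cdot x'}{\omega\rho},\qquad
w^h(t,x):=w(t,x+\tfrac h2)-w(t,x-\tfrac h2).
\]
We write $s:=|h|$, $\hat h:=h/s$, and
\[
H(h):=|h|-e\cdot h=\tfrac s2|\hat h-e|^2 .
\]
In $R_4$ we have $|D'w+e|\le1$. Hence $|D'w|\le2$ there, and $w^h\le H(h)$ in $R_2$ for $s\le2$. With $\ve:=r\rho$,
\begin{equation}\label{w1}
|\ve w_t-A:D^2w|\le CE,\qquad |w(t,x)-w(t-\ve\sigma,x)|\le CE(\sigma^{2/3}+\rho^{2/3}\sigma).
\end{equation}
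On $\{x_n=0\}$ we have $|\ve w_t|\le CE\rho^{2/3}$ and $w_t=\tilde G(t,x,Dw)$. Here $\tilde G_p$ is admissible, and $\tilde G(t,\cdot,p)$ has Lipschitz constant $CE$ whenever $p$ is a value of $Dw$. Consequently
\begin{equation}\label{w2}
|w^h_t-\beta\cdot Dw^h|\le CEs\quad\text{on }\{x_n=0\},\quad\text{with $\beta=\beta(t,x,h)$ admissible.}
\end{equation}

For $0<s\le2$ introduce
\[
w_s^\pm(t,x):=\pm\max_{\sigma\ge0}\big(\pm w(t-\ve\sigma,x)-Es^{-2/3}\sigma\big).
\]
By \eqref{w1}, an optimal $\sigma$ is at most $Cs^2$, and $0\le\pm(w^\pm_s-w)\le CEs^{4/3}$. On $\{x_n=0\}$ we have $w_s^\pm=w$. At an optimal time $\pm\ve w_t\ge-Es^{-2/3}$, so that
\begin{equation}\label{ell}
\pm A:D^2w\ge-CEs^{-2/3}\quad\text{at }(t-\ve\sigma,x).
\end{equation}
With a large universal $N$, fixed in Step 2, let
\[
W(t,x,h):=w_s^+(t,x+\tfrac h2)-w_s^-(t,x-\tfrac h2)+NEs^{4/3},\qquad W(t,x,0):=0 .
\]
This function is continuous on $R_2\times\{s\le2\}$, and
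\begin{equation}\label{W}
w^h+NEs^{4/3}\le W\le w^h+CEs^{4/3}\le H+C_1Es .
\end{equation}
The first inequality is an equality on $\{x_n=0\}$.

\smallskip
\textbf{Step 2: A two-point inequality.} Suppose that $W(t,\cdot,\cdot)-\Phi$ has a local maximum at $(x,h)$, where $x_n>0$, $0<s<2$, $\Phi$ is $C^2$, and $|\Phi_h|\le\frac12$ at this point. Put $\Theta:=Es+|\Phi_x|$ and $\Phi_{ss}:=\Phi_{hh}\hat h\cdot\hat h$. We claim that
\begin{equation}\label{TP}
\M^+(\Phi_{xx})+\min\{4\gamma_0\Phi_{ss},\,CEs^{-2/3}\}+C\Theta|\Phi_{xh}|+C\Theta^2|\Phi_{hh}|\ge0 .
\end{equation}
Freeze optimal values $\sigma_1,\sigma_2\le Cs^2$ in the definition of $W$. Then
\[
w(t-\ve\sigma_1,x+\tfrac h2)-w(t-\ve\sigma_2,x-\tfrac h2)-\Phi(x,h)-\Pi(h)
\]
has a local maximum at the same point, where $\Pi(h):=E(\sigma_1+\sigma_2)|h|^{-2/3}-NE|h|^{4/3}$. Since $D^2|h|^{4/3}\ge\frac49s^{-2/3}I$, we have there $\Pi_{hh}\le-\frac N3Es^{-2/3}I$ for large $N$. Also $|\Pi_h|\le CNE\le\frac14$. The gradients $p_1,p_2$ of $v$ at the two points satisfy
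\[
p_1-p_2=\omega\Phi_x,\qquad\tfrac12|p_1'+p_2'|=|q_1+\omega(\Phi_h+\Pi_h)|\ge\omega/4 .
\]
Let $A_1,A_2$ be the values of $A/A^{nn}$, and $X,Y$ those of $D^2w$, at these points. By \eqref{v2} and Lemma~\ref{time}, $|A_1-A_2|\le C\Theta$. By \eqref{ell}, $A_1:X-A_2:Y\ge-C'Es^{-2/3}$ with $C'$ independent of $N$.

If $\xi-\eta\perp e_n$, then $X\xi\cdot\xi-Y\eta\cdot\eta$ is at most the second derivative of $\Phi+\Pi$ in the direction $(\frac12(\xi+\eta),\xi-\eta)$. Since $A_1^{nn}=A_2^{nn}$, this applies to every term of \eqref{couple}, taken with the unit vector $\hat h$. For the first term we use $\xi=-\eta=\hat h$. We obtain
\[
-C'Es^{-2/3}\le4\gamma\big(\Phi_{ss}-\tfrac N3Es^{-2/3}\big)+\M^+(\Phi_{xx})+C\Theta|\Phi_{xh}|+C\Theta^2|\Phi_{hh}| .
\]
Fix $N\ge C'/\gamma_0$. The choices $\gamma=\gamma_0$ and $\gamma=0$ give \eqref{TP}.

\smallskip
\textbf{Step 3: Continuity of the increments.} Neither $\partial_nw$ nor $w_t$ has a universal bound. We show instead that, with $m(t):=w(t,e_n)-w(t,0)$ and $g(t):=\tilde G(t,0,m(t)e_n)$,
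\begin{equation}\label{Z}
\Big|w(t,y+x_ne_n)-w(t',y)-m(t)x_n-\int_{t'}^tg\Big|\le C(x_n+t-t')^{1/2}
\end{equation}
for $y\in B_3'$, $0\le x_n\le1$, and $-1\le t'\le t\le0$.

Let $P(x):=|x'-y|^2+Kx_n(2-x_n)$, with $K\ge4$ so large that $\M^+(D^2P)\le-1$. For $0<\eta\le\frac14$ put
\[
S(t):=\max_{x\in y+\Sigma_1}\big(w_1^+(t,x)-m(t)x_n-P(x)/\eta\big)\ge w(t,y).
\]
The maximum is not attained in the interior, by \eqref{ell}. It is not attained where $|x'-y|=1$, because $|D'w|\le2$ makes the value at $y+x_ne_n$ larger. It is not attained where $x_n=1$, because the value there is at most $w(t,0)+9-4K<w(t,y)$. So it is attained at a point with $x_n=0$. Therefore $S$ is Lipschitz and $S(t)\le w(t,y)+\eta$. At the maximum point $\partial_nw\le m(t)+2K/\eta$. As $\tilde G$ increases in $p_n$, we get $w_t\le g(t)+C/\eta$ there, and hence $S'\le g+C/\eta$ almost everywhere. Thus
\[
w(t,y+x_ne_n)-m(t)x_n\le S(t)+\frac{2Kx_n}\eta\le w(t',y)+\int_{t'}^tg+\eta+\frac{C(x_n+t-t')}\eta .
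\]
Take $\eta=\frac18(x_n+t-t')^{1/2}$. The lower bound in \eqref{Z} is proved in the same way with $w_1^-$.

\smallskip
\textbf{Step 4: The flat case.} We show that there is a universal $\delta\in(0,1)$ such that (i) holds if
\begin{equation}\label{alt}
w^{2e}\ge-\delta\quad\text{on }[-T_0,0]\times B'_{1/2}.
\end{equation}
Fix $t\in[-T_0,0]$. From $|D'w+e|\le1$ we get $|D'w|^2\le-2\partial_ew$. Integration along $e$ gives $\int_{B'_{1/2}}|D'w|^n\le C\delta$. By Morrey's inequality, the oscillation of $w(t,\cdot)$ on $B'_{1/2}$ is at most $C\delta^{1/n}$. In view of \eqref{w1} and \eqref{Z}, the function
\[
(\sigma,x)\mapsto w(t+\ve\sigma,x)-w(t,0)-m(t)x_n
\]
is bounded by $C$ on $Q_{1/2}^+$ and by $C(\delta^{1/n}+E)$ on its flat side. Proposition~\ref{kry} yields, for small $\ell$,
\[
|w^h|\le C(\ell^{1+\alpha_1}+\delta^{1/n}+E)\quad\text{on }R_{2\ell}\ \text{ for }s\le\ell .
\]
Let $\delta_1>0$ be a universal constant to be chosen. Take $\ell$ small, then $\delta$ and $E_0$ small, and, for this step only, replace $\rho$ by $\ell\rho$. Then
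\[
W\le\min\{\delta_1,3s\}\quad\text{on }R_2\times\{s\le1\}.
\]
Given $(t_1,x_1)\in R_1$, let
\[
\Phi:=\frac s4-\frac{s^{3/2}}8+c_2s^{3/2}\exp(-x_n/s)+\phi,\qquad\phi:=\delta_1\big(|x-x_1|^2+(t-t_1)^2\big),
\]
where $c_2$ is small, and $\delta_1^{1/2}$ and $E_0$ are much smaller than $c_2$. Suppose that $W-\Phi$ has a positive maximum on $R_2\times\{s\le1\}$. At the maximum point $s>0$ and $s/8+\phi<\min\{\delta_1,3s\}$. Hence $s<1$, $|x-x_1|<1$, $t>-2$, and $|\phi_t|+|D\phi|\le C(\delta_1s)^{1/2}$.

If $x_n=0$, then by \eqref{W} the function $w^h-\Phi$ is also maximal there with respect to $(t,x)$. So \eqref{w2} gives
\[
-C(\delta_1s)^{1/2}\le\Phi_t\le\beta\cdot\Phi_x+CEs\le(-\lambda c_2+C\delta_1^{1/2}+CE)s^{1/2},
\]
which is false. If $x_n>0$, then $|\Phi_h|\le\frac12$, $\Theta\le Cc_2s^{1/2}$, and
\[
|\Phi_{xx}|+|\Phi_{xh}|\le Cc_2s^{-1/2},\qquad|\Phi_{hh}|\le C/s,\qquad\Phi_{ss}\le-(\tfrac3{32}-Cc_2)s^{-1/2}.
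\]
This contradicts \eqref{TP} for small $c_2$. Thus $w^h\le\Phi$. Letting $h\to0$ at $(t_1,x_1)$, we find $|D'w|\le\frac14$ in $R_1$. This gives (i) for $4\kappa\le\ell$.

\smallskip
\textbf{Step 5: The non-flat case.} Suppose that \eqref{alt} fails. We show that
\begin{equation}\label{cap}
\partial_ew\le-\theta/2\quad\text{in }R_\theta
\end{equation}
for a universal $\theta$. By \eqref{Z} and $|D'w|\le2$ there are a universal $\eta_1$, an interval $J_0\subset[-T_0,0]$ of length $\eta_1$, and $x^*\in\Sigma_{1/2}$ with $x_n^*=3\eta_1$, such that $w^{2e}\le-\delta/2$ on $J_0\times\ol B_{2\eta_1}(x^*)$. Let $s=2$. If $|h-2e|\le\delta/8$, then $w^h\le-\delta/4$ on this set. Otherwise $2H-w^h\ge H\ge\delta^2/256$. Hence
\begin{equation}\label{top}
2H-W\ge c\quad\text{on }J_0\times\ol B_{2\eta_1}(x^*)\times\{s=2\}.
\end{equation}

We first pass to shorter increments. Let $\zeta$ be a positive multiple of
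\[
\exp(-k|x-x^*|^2)-\exp(-4k\eta_1^2).
\]
If $k$ and the multiple are large, then $\zeta\ge1$ in $\ol B_{\eta_1}(x^*)$ and $\M^-(D^2\zeta)\ge1$ in the rest of $\ol B_{2\eta_1}(x^*)$. Choose $\mu\ge1$ such that $\M^-(D^2\zeta)+4\gamma_0\mu^2\zeta\ge1$ in the whole ball. We claim that, for a small universal $\gamma$ and $E\le\gamma$,
\begin{equation}\label{seed}
W\le\Phi:=2H+C_1Es-\gamma\zeta(x)(\exp(\mu s)-1)\quad\text{on }J_0\times\ol B_{2\eta_1}(x^*)\times\{s\le2\}.
\end{equation}
Fix $t\in J_0$ and consider a positive maximum of $W-\Phi$. There $0<s<2$ by \eqref{top}, and $H<\gamma\zeta(\exp(\mu s)-1)$ by \eqref{W}. Thus $x$ is interior, $|\hat h-e|^2\le C\gamma$, and $|\Phi_h|\le\frac12$. Moreover, $\Theta\le C\gamma s$, $|\Phi_{xh}|\le C\gamma$, and $|\Phi_{hh}|\le C/s$. So \eqref{TP} gives $\gamma(\exp(\mu s)-1)\le C\gamma^2s$, which is false for small $\gamma$. This proves \eqref{seed}.

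Now define on $[-T_0,0]\times\Sigma_1$
\[
U(t,x):=\inf_{0<s\le2}\frac{2H(h)+(s-1)_+^3+C_1Es-W(t,x,h)}s .
\]
By \eqref{W}, the quotient is at least $(H+(s-1)_+^3)/s\ge0$, and as a function of $(t,x,s,\hat h)$ it extends continuously to $s=0$. So $U$ is continuous and nonnegative. Since $w$ is $C^2$ in $x$, the term $NEs^{4/3}$ in \eqref{W} makes the quotient smaller than its limit at $s=0$ when $s$ is small. Hence the infimum is attained at some $h\ne0$. Where $U\le\eta$ with $\eta$ small, both $|\hat h-e|$ and $(s-1)_+$ are small for this $h$.

Let $\phi$ touch $U(t,\cdot)$ from below at such a point with $x_n>0$. Then \eqref{TP} applies to
\[
\Phi:=2H+(s-1)_+^3+(C_1E-\phi(x))s .
\]
The minimum in \eqref{TP} is at most $CEs$, because $\Phi_{ss}=0$ for $s\le1$. Also $\Theta=s(E+|D\phi|)$, $|\Phi_{xh}|=|D\phi|$, and $|\Phi_{hh}|\le C/s$. Dividing by $s$, we get
\[
\M^-(D^2\phi)\le C|D\phi|^2+CE .
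\]
At a point with $x_n=0$, freeze the optimal $h$. By \eqref{W}, $U$ is touched from above by $V=\mathrm{const}-w^h/s$, and $V_t\ge\beta\cdot DV-CE$ by \eqref{w2}. Finally, $U\ge\gamma$ on $J_0\times\ol B_{\eta_1}(x^*)$ by \eqref{seed}. Thus Lemma~\ref{grow} applies with a universal $\eta$ and with its parameter $\ve$ equal to $\theta$, provided $E_0$ is small. It gives $U\ge\theta$ in $R_\theta$. Taking $h=se$ and letting $s\to0$, we obtain $C_1E-\partial_ew\ge\theta$, whence \eqref{cap}.

\smallskip
To conclude, if \eqref{alt} holds for some $e$, then (i) holds. Otherwise \eqref{cap} gives $(D'v-q)\cdot e\le(1-\theta/2)\omega$ in $P_{\theta\rho}$ for every $e$, which is (ii).
\end{proof}

\begin{proposition}\label{bdry}
Assume \eqref{L}. There is a universal $\alpha_0\in(0,1)$ such that, for $t\le\tau$, $x_0\in\Gamma$, and $x\in\ol\Om$,
\begin{equation}\label{exp}
|u(t,x)-u(t,x_0)-Du(t,x_0)\cdot(x-x_0)|\le CLr^{-\alpha_0}|x-x_0|^{1+\alpha_0}.
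\end{equation}
\end{proposition}

\begin{proof}
Start Lemma~\ref{step} with $q=0$, $\omega=\omega_0$, and a small universal $\rho$. At each step replace $\rho$ by $\kappa\rho$, and $(q,\omega)$ by $(q+\omega e,\omega/2)$ or $(q,(1-\kappa)\omega)$. The hypotheses are preserved, because $|q+\omega e|\ge\omega$ and $\kappa^{1/3}\le\frac12$. Hence $D'v(t,\cdot)$ is universally bounded in $C^{\alpha_0}(B'_1)$ for some $\alpha_0<\alpha_1$.

Fix $t_0$ and let
\[
\mathcal E(\rho):=\inf_{m\in\R}\ \sup_{Q_\rho^+}\big|v(t_0+t,x)-v(t_0,0)-D'v(t_0,0)\cdot x'-mx_n\big| .
\]
Then $\mathcal E(1)\le C$. Since $|v_t|\le C$ on $\{x_n=0\}$, Proposition~\ref{kry} gives $\mathcal E(\sigma\rho)\le C\sigma^{1+\alpha_1}\mathcal E(\rho)+C\rho^{1+\alpha_0}$ for $0<\sigma<1$ and $\rho\le1$. Iteration with a small $\sigma$ yields $\mathcal E(\rho)\le C\rho^{1+\alpha_0}$. The optimal slopes $m$ then converge to $\partial_nv(t_0,0)$ at the rate $C\rho^{\alpha_0}$. In the original variables this is \eqref{exp} for $|x-x_0|\le cr$. For the other points, \eqref{exp} follows from $|Du|\le L$.
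\end{proof}

\subsection{A priori estimates on the gradient and global existence}\label{sec:grad}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L$ and $r$ be given by Proposition~\ref{osc}, with a small universal $\delta$ and with $L_0$ larger than four times the Lipschitz constant of $u^0$. We claim that $|Du|<L$. If not, decrease $\tau$ to the first time at which $\max|Du|=L$. Then \eqref{L} holds. Let again $v(t,x)=u(r^2t,rx)/(Lr)$.

Let $x_0$ be a boundary point of the rescaled domain. Comparing \eqref{flat} and \eqref{exp} at distance $\delta^{1/2}$ from $x_0$, in an interior cone of directions, gives $|Dv(t,x_0)|\le C\delta^{\alpha_0/2}$. Using \eqref{exp} below this distance and \eqref{flat} above it, we get
\begin{equation}\label{quarter}
|v(t,x)-v(t,x_0)|\le C\delta^{\alpha_0/2}|x-x_0|\le\tfrac14|x-x_0|\quad\text{for }|x-x_0|\le1 .
\end{equation}
For a small universal $s_1$ let $\varphi(s):=s/2-s^2/(8s_1)$, so that $\varphi(s)\ge3s/8$ on $[0,s_1]$. Require $\delta\le s_1/4$. Suppose that $v(t,x)-v(t,y)-\varphi(|x-y|)$ has a positive maximum over $s:=|x-y|\le s_1$. At the maximum point $t>0$ by the choice of $L_0$, and $0<s<s_1$ by \eqref{flat}. Both $x$ and $y$ are interior by \eqref{quarter}. The two gradients coincide and $v_t(t,x)\ge v_t(t,y)$. Thus $|A_1-A_2|\le Cs$ by \eqref{v2}. The Hessians satisfy $X\xi\cdot\xi-Y\eta\cdot\eta\le|\xi-\eta|^2/(2s)$ and, for $e=(x-y)/s$, also $Xe\cdot e-Ye\cdot e\le4\varphi''=-1/s_1$. By \eqref{v1} and \eqref{couple},
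\[
-2\le A_1:X-A_2:Y\le-\gamma_0/s_1+C,
\]
which is false for small $s_1$. So $|Dv|\le\frac12$, contrary to the choice of $\tau$. Hence $|Du|\le L_*$.

Now apply Lemma~\ref{time} and Proposition~\ref{bdry} with $L=L_*$ and $r=L_*/\psi(L_*)$. From here on constants may depend on all quantities listed in the theorem. We may assume that Proposition~\ref{LU} holds with the exponent $\alpha_0$. Comparing the expansions \eqref{exp} at two boundary points shows that $Du(t,\cdot)$ is bounded in $C^{\alpha_0}(\Gamma)$. Let $x$ have small distance $d$ from $\Gamma$, with nearest point $x_0$. Interpolating between \eqref{exp} and Proposition~\ref{LU} on $B_{\sigma d}(x)$, with $\sigma=d^{\alpha_0/2}$, gives
\[
|Du(t,x)-Du(t,x_0)|\le C(d^{\alpha_0}/\sigma+\sigma^{\alpha_0})\le Cd^{\alpha_0^2/2}.
\]
To estimate $|Du(t,x)-Du(t,y)|$, use Proposition~\ref{LU} if $|x-y|\le d^2$, and pass through the nearest boundary points otherwise. This gives a uniform H\"older bound for $Du(t,\cdot)$ on $\ol\Om$. Since $u$ is uniformly H\"older continuous in $t$ by Lemma~\ref{time}, so is $Du$ by interpolation.
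\end{proof}

\begin{corollary}\label{c1}
Let $u^0\in C^{2+\alpha}(\ol\Om)$ be compatible and let $u$ be the maximal solution to \eqref{1}, \eqref{2}. Then $u\in\mC^{2+\alpha}(\Om_T)$ in each of the following cases:
\begin{itemize}
\item[(i)] $|u|\le M$ on $\Om_{\tau_\infty}$, and \eqref{A}--\eqref{F} hold for $|z|\le M$;
\item[(ii)] $u$ and $Du$ are bounded on $\Om_{\tau_\infty}$, with no growth condition on $a,f,b$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from Theorems~\ref{local} and~\ref{main}. For (ii) let $|u|,|Du|\le M$. Take a smooth cutoff $0\le\zeta\le1$ equal to $1$ on $[-M,M]$, and a smooth bounded function $\vartheta$ with $0\le\vartheta'\le1$ which is the identity on $[-M,M]$. Let $p_\Gamma$ be the tangential part of $p$. Replace $a$ by $\zeta(|p|)a+(1-\zeta(|p|))I$, $f$ by $\zeta(|p|)f$, and $b$ by
\[
b\big(t,x,z,\zeta(|p_\Gamma|)p_\Gamma+\vartheta(p\cdot\nu)\nu\big)+p\cdot\nu-\vartheta(p\cdot\nu).
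\]
The new data satisfy \eqref{A}--\eqref{F} for $|z|\le M$, and $u$ solves the new problem. So Theorem~\ref{main} gives \eqref{crit}.
\end{proof}

A bound on $u$ itself follows from a standard one-sided condition, similar to the one in \cite{GLW}.

\begin{corollary}\label{c2}
Assume that for each $M$ conditions \eqref{A}--\eqref{F} hold for $|z|\le M$, with $\lambda,\Lambda,\psi$ depending on $M$. Assume also that
\[
\sgn(z)f(t,x,z,0)\le\Psi(|z|),\qquad-\sgn(z)\,b(t,x,z,0)\le\Psi(|z|)\qquad\text{for }|z|\ge1,
\]
where $\Psi>0$ is continuous and $\int^\infty\rd z/\Psi(z)=\infty$. Then \eqref{1}, \eqref{2} has a unique solution in $\mC^{2+\alpha}(\Om_T)$ for every compatible $u^0\in C^{2+\alpha}(\ol\Om)$.
\end{corollary}

\begin{proof}
The solution of $y'=2\Psi(y)$ with $y(0)=1+\sup|u^0|$ is global. At a first point where $u=y$ we have $u_t\ge2\Psi(y)$. In $\Om$ this contradicts \eqref{1}. On $\Gamma$ we have $Du=\mu\nu$ with $\mu\ge0$, so $u_t\le-b(t,x,y,0)\le\Psi(y)$, again a contradiction. Thus $u<y$, and likewise $-u<y$. Apply Corollary~\ref{c1}(i).
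\end{proof}

\subsection{Optimality of the growth conditions}

Gradient blow up in the absence of the Bernstein--Nagumo condition is known in various settings, see \cite{CE,GLW,Ter} and their references. The following version shows that \eqref{F} is the exact threshold in Corollary~\ref{c1}(i), in every domain.

\begin{proposition}\label{ex1}
Let $\psi$ be positive, continuous, and nondecreasing, with $\int^\infty\rho\,\rd\rho/\psi(\rho)<\infty$. There are a smooth $f(x,p)$ with $|f|\le\psi(|p|)$ and a smooth compatible $u^0$ such that the solution to
\[
u_t-\Delta u=f(x,Du)\ \text{ in }\Om,\qquad u_t+\partial_\nu u=0\ \text{ on }\Gamma
\]
is bounded, while its gradient blows up before time $T$.
\end{proposition}

\begin{proof}
Take a smooth $\tilde\psi$ with $\psi/2\le\tilde\psi\le\psi$. By monotonicity of $\psi$, $\tilde\psi(\rho)/\rho^2\to\infty$. Let $\xi(\rho):=2\int_\rho^\infty\rd s/\tilde\psi(s)$ and $\varphi(y):=\int_0^y\xi^{-1}$, which is finite by assumption. Then $\varphi''=-\tilde\psi(\varphi')/2$ and $\varphi'(0+)=\infty$. Let $y(x)$ be the signed distance to a sphere bounding a closed ball in $\Om$, positive outside and smoothed near the center. Put
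\[
f(x,p):=\zeta(|p|)\,\tilde\psi(|p|)\tanh\big(y(x)/\xi(|p|)\big),
\]
where $0\le\zeta\le1$ is smooth, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. Since $\tanh1>\frac34$, there is a small $y_0$ such that $V:=\sgn(y)\varphi(|y|)$ satisfies
\[
|V|\le\tfrac14,\qquad\sgn(y)\big(\Delta V+f(x,DV)\big)>1\qquad\text{for }0<|y|\le y_0 .
\]
Let $t_*:=\min\{T,y_0^2/(64n)\}$ and choose $\ve<y_0/2$ with $\varphi(\ve)<t_*/2$. Let $u^0$ be smooth, of the same sign as $y$, with $|u^0|\le1$ and $|u^0|=1$ for $|y|\ge\ve$. Then $|u|\le1$.

If $y(x_1)=\pm y_0$, then $\pm u$ is supercaloric in $B_{y_0/2}(x_1)$. Comparison with $1-8y_0^{-2}(|x-x_1|^2+2nt)$ gives $\pm u(t,x_1)\ge\frac34$ for $t\le t_*$. As long as $u$ exists and $t\le t_*$, it follows that
\[
\pm u>\pm V+t-t_*/2\qquad\text{for }0\le\pm y\le y_0 .
\]
Indeed, this holds for $t=0$ and for $|y|=y_0$. A first contact is excluded in $0<|y|<y_0$ by the strict inequality for $V$, and on $y=0$ by the infinite slope of $V$. The two inequalities are incompatible on $y=0$ at $t=t_*/2$. So $\tau_\infty\le t_*/2$, and $Du$ is unbounded by Corollary~\ref{c1}(ii).
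\end{proof}

The second example has no one-dimensional analogue. Its singularity is a shock driven by tangential transport on $\Gamma$.

\begin{proposition}\label{ex2}
Let $m>1$ and $g(p):=(1+|p|^2)^{m/2}-1$. Let $\Om\subset\R\times(0,\infty)$ be smooth, bounded, convex, and symmetric in $x_1$, with $[-1,1]\times[0,1]\subset\ol\Om$. There is a smooth compatible $u^0$ such that the solution to
\[
u_t=\Delta u\ \text{ in }\Om,\qquad u_t+\partial_\nu u=u\,g(\nabla_\Gamma u)\ \text{ on }\Gamma
\]
is bounded, while its gradient blows up before time $T$.
\end{proposition}

\begin{proof}
Given $K$, there is a compatible $u^0$, odd in $x_1$, with $u^0\ge Kx_1$ for $x_1\ge0$. To obtain it, add to $2Kx_1$ a suitable odd multiple of $\dist(x,\Gamma)^2$, cut off in a thin layer. The solution is odd by uniqueness and bounded by the maximum principle. On $\{x_1\ge0\}$ the maximum principle gives first $u\ge0$ and then $u\ge Ke^{-Ct}x_1$, because $\nu_1\le Cx_1$ there.

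Let $t_*:=\min\{T/2,1/16\}$. For $t<t_*$ and $x\in[0,\frac1{16}]^2$ write $x_2+t_*-t+ix_1=Re^{i\vartheta}$, so that $R<\frac14$ and $0\le\vartheta<\frac\pi2$. With $\gamma:=1-1/m$ let $V:=\sinh\vartheta+R^\gamma\sin\gamma\vartheta$. Direct computation gives
\[
V\ge\vartheta,\qquad V_t=-V_{x_2}\le\frac{4\vartheta}R\le\frac{\sinh\vartheta}{R^2}=\Delta V,\qquad V_{x_1}\ge c_mR^{-1/m},
\]
where $c_m:=\gamma\cos(\pi/(2m))$. Fix $k$ with $(kc_m)^m\ge9$. On $\{x_2=0\}$ we then have
\[
V_t+\partial_\nu V\le8\vartheta/R\le V\,g(kV_{x_1}),
\]
so $kV$ is a subsolution. It vanishes for $x_1=0$. At $t=0$ and on the sides $x_1=\frac1{16}$ and $x_2=\frac1{16}$ we have $R\ge t_*$, hence $kV\le Cx_1\le u$ if $K$ is large. By comparison $u\ge kV$, and so $u_{x_1}(t,0)\ge k/(t_*-t)$ as long as $u$ exists. Thus $\tau_\infty\le t_*$, and Corollary~\ref{c1}(ii) completes the proof.
\end{proof}

\section{Appendix: Notation and Classical Estimates}

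We write $\Om_\tau=(0,\tau)\times\Om$ and $\Gamma_\tau=(0,\tau)\times\Gamma$. The parabolic H\"older space $C^{(k+\alpha)/2,\,k+\alpha}$ of \cite{LSU} on the closure of these sets is denoted by $\mC^{k+\alpha}$, and its norm, which includes the supremum norm, by $|\cdot|^{(k+\alpha)}$.

Points are written $x=(x',x_n)$, and $D'$ is the gradient in $x'$. We identify $\R^{n-1}$ with $\{x_n=0\}$ and denote its closed balls about the origin by $B_\rho'$. Further,
\[
\Sigma_\rho:=B'_\rho\times[0,\rho],\quad R_\rho:=[-\rho,0]\times\Sigma_\rho,\quad Q_\rho:=(-\rho^2,0]\times B_\rho,\quad Q_\rho^+:=Q_\rho\cap\{x_n>0\}.
\]
The Pucci operators $\M^+(X)$ and $\M^-(X)$ are the supremum and the infimum of $A:X=\operatorname{tr}(AX)$ over symmetric $A$ with eigenvalues in a fixed compact subinterval of $(0,\infty)$. A function $\phi$ \emph{touches $U$ from below} at $(t,x)$ if $\phi=U$ there and $\phi\le U$ at nearby points with time at most $t$. Touching from above is defined analogously.

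In the next two propositions the constants depend only on $n$ and the ellipticity constants. The first consists of the weak Harnack inequality \cite{Wang} and the $W^{2,\epsilon}$ estimate \cite[Section 3]{Dan}.

\begin{proposition}\label{KS}
Let $0\le V\le2$ be a continuous viscosity solution of $V_t-\M^-(D^2V)\ge0$ in $Q_1$, and let $Q^-:=(-\frac12,-\frac14)\times B_{1/2}$. Then, for some $\epsilon>0$:
\begin{itemize}
\item[(i)] $|\{V\ge1\}\cap Q^-|\le C(\inf_{Q_{1/4}}V)^\epsilon$.
\item[(ii)] For $K\ge1$ and all $(t,x)\in Q^-$ outside a set of measure $CK^{-\epsilon}$, there is $p$ with $V(t,y)\ge V(t,x)+p\cdot(y-x)-K|y-x|^2$ for $y\in B_1$. In particular $|p|\le4+K$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{kry}
Let $A$ be H\"older continuous and uniformly elliptic, and let $V\in C(\ol{Q_1^+})$ solve $V_t-A:D^2V=g$ in $Q_1^+$. There is $\alpha_1\in(0,1)$ such that, for $0<\sigma<1$,
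\[
\inf_{m\in\R}\ \sup_{Q_\sigma^+}|V-mx_n|\le C\Big(\sigma^{1+\alpha_1}\sup_{Q_1^+}|V|+\sup_{x_n=0}|V|+\sup_{Q_1^+}|g|\Big).
\]
\end{proposition}

If the last two terms vanish, this is Krylov's boundary estimate \cite{Kry}, see also \cite[Chapter VII]{Lie}. In general, apply that case to the solution of the homogeneous equation with boundary values $\sgn(V)(|V|-\sup_{x_n=0}|V|)_+$. By the maximum principle, for which left time derivatives suffice, this solution differs from $V$ by at most the sum of the last two terms.

Finally, we quote the interior estimate of Ladyzhenskaya and Ural'tseva, see \cite[Chapter VI, \S1]{LSU} and \cite[Chapter XII]{Lie}.

\begin{proposition}\label{LU}
Let $u\in C^{1,2}(\ol\Om_\tau)$ solve \eqref{1} with $|u|\le M$ and $|Du|\le L$. For $0\le t\le\tau$, $x\in\Om$, and $d=\dist(x,\Gamma)$, the $\alpha_2$-H\"older seminorm of $Du(t,\cdot)$ on $B_{d/2}(x)$ is at most $Cd^{-\alpha_2}$. Here $\alpha_2>0$ and $C$ depend only on $\Om$, $L$, $\|u(0,\cdot)\|_{C^2}$, and on the ellipticity constants and bounds for $f,a_x,a_z,a_p$ on $\{|z|\le M,\ |p|\le L\}$.
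\end{proposition}

\end{document}
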